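\documentclass[12pt]{article}
\usepackage{cite}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\newcommand{\Reals}{\mathbb{R}}
\newcommand{\set}[1]{\mathcal{#1}}
\newcommand{\E}[1]{\operatorname{E}\bigl[#1\bigr]}
\newcommand{\rad}{\mathrm{rad}}
\newcommand{\Poi}{\mathsf{P}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Minimum R\'enyi Uncertainty Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  The sum of the order-$\alpha$ R\'enyi entropy of position and the
  order-$\beta$ R\'enyi entropy of momentum is minimized, per degree of
  freedom, over all wave functions and over the radial ones. The radial
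  minimum is computed for every pair of orders that admits an uncertainty
  relation. It is shown to be the overall minimum when one of the orders is
  at least one, and to be strictly larger than the overall minimum when
  $\alpha+\beta<1$.
\end{abstract}

\section{Introduction}

With systems of many degrees of freedom in mind, we seek the largest
constant $u$ for which the uncertainty relation
\begin{equation}
  \label{eq:UR}
  h_{\alpha}\bigl(|f|^{2}\bigr)+h_{\beta}\bigl(|\hat f|^{2}\bigr)\geq n u
\end{equation}
holds in every dimension $n$ and for every state $f$. Here a \emph{state} is
a unit vector of $L^{2}(\Reals^{n})$, its Fourier transform is
$\hat f(\xi)=\int f(x)e^{-2\pi i x\cdot\xi}\dd x$, and $h_{\alpha},h_{\beta}$
are the R\'enyi entropies of some given orders $\alpha,\beta\in(0,\infty)$.

For Shannon entropies, and more generally for conjugate orders
($1/\alpha+1/\beta=2$), the dimension plays no role, because a product of
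Gaussians is optimal \cite{Hirschman,Beckner,BBM,BB,ZV}. Zozor, Portesi, and
Vignat \cite{ZPV} showed that a relation like~\eqref{eq:UR} exists exactly
when
\begin{equation}
  \label{eq:region}
  \frac1\alpha+\frac1\beta\geq 2,
\end{equation}
but the best constant for nonconjugate orders was left undetermined. For
such orders Gaussians are not optimal, and the better states that we shall
construct have dependent coordinates.

A second question is whether the search may be restricted to radial states.
It was raised by Edwin \cite{Edwin2} for $\alpha=\beta=1/2$,
where~\eqref{eq:UR} bounds $\|f\|_{2}^{2}$ by a multiple of
$\|f\|_{1}\|\hat f\|_{1}$. We study it for general orders and find that the
answer depends on them.

Our results do not cover all of~\eqref{eq:region}. We settle both questions
when $\max\{\alpha,\beta\}\geq1$, and we settle the second, in the negative,
when $\alpha+\beta<1$. When both orders are smaller than one we obtain the
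best constant for radial states but not for general ones. The pair
$(1/2,1/2)$ lies on the boundary of the region $\alpha+\beta<1$, and for this
pair Edwin's question remains open.

We next fix notation. Logarithms are natural. The order-$\alpha$ R\'enyi
entropy of a density $\varrho$ is
\begin{equation}
  h_{\alpha}(\varrho)=\frac{1}{1-\alpha}\log\int\varrho^{\alpha}(x)\dd x,
  \quad \alpha\neq1,
\end{equation}
and $h_{1}$ is the Shannon entropy. It is nonincreasing in $\alpha$, and it is
at most $\log|\set{A}|$ if $\varrho$ vanishes outside a set $\set{A}$ of
Lebesgue measure $|\set{A}|$. We write $H(f)$ for the left-hand side
of~\eqref{eq:UR}, and $U_{n}$ for its infimum over the states on $\Reals^{n}$
both of whose entropies are finite. Tensor products show that
$U_{m+n}\leq U_{m}+U_{n}$. The best constant in~\eqref{eq:UR} is therefore the
\emph{uncertainty rate}
\begin{equation}
  u^{\star}(\alpha,\beta)=\inf_{n}\frac{U_{n}}{n}
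  =\lim_{n\to\infty}\frac{U_{n}}{n}.
\end{equation}
Restricting the infimum to radial states gives $U_{n}^{\rad}$, and
$u^{\rad}(\alpha,\beta)$ denotes the limit of $U_{n}^{\rad}/n$. The existence
of this limit is part of our results.

For $\alpha\geq1$ let $\alpha^{*}=\alpha/(2\alpha-1)$ be the conjugate order,
and let
\begin{equation}
  B(\alpha)=\frac{\log\alpha}{2(\alpha-1)}
  +\frac{\log\alpha^{*}}{2(\alpha^{*}-1)}-\log2,
  \qquad B(1)=\log\frac e2 .
\end{equation}
Beckner's sharp Hausdorff--Young inequality \cite{Beckner} says that
$U_{n}=nB(\alpha)$ when $\beta=\alpha^{*}$ \cite{BB,ZV}. Using monotonicity in
the order, as in \cite{ZPV}, one obtains throughout~\eqref{eq:region}
\begin{equation}
  \label{eq:known}
  H(f)\geq n\,B\bigl(\max\{1,\alpha,\beta\}\bigr).
\end{equation}

At conjugate orders, non-Gaussian states that approach this bound in high
dimensions were found by Zozor and Vignat \cite{ZV}. For $\alpha=\beta=1/2$
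the bound was applied to sign uncertainty in \cite{Edwin1}, and Edwin
\cite{Edwin2} proved that
\begin{equation}
  \label{eq:Edwin}
  u^{\rad}(1/2,1/2)=\frac{4G}{\pi}-\log2,
\end{equation}
where $G$ is Catalan's constant. His proof adapts the Mellin-transform method
of \cite[Ch.~1]{OpenAI}.

\section{Main Results}

The behavior differs according to whether or not both orders are smaller than
one. Theorems~\ref{thm:large} and~\ref{thm:radial} are proved in
Section~\ref{sec:proofs}, and Theorem~\ref{thm:breaking} in
Section~\ref{sec:breaking}.

\subsection{One Order at Least One}

Since $f$ and $\hat f$ can be interchanged, we may assume that the larger
order is $\alpha$. The bound~\eqref{eq:known} then ignores $\beta$ altogether.
Nevertheless, it cannot be improved:

\begin{theorem}[Uncertainty Rate for $\alpha\geq1$]
  \label{thm:large}
  If $\alpha\geq1$ and $0<\beta\leq\alpha^{*}$, then
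  \begin{equation}
    u^{\star}(\alpha,\beta)=u^{\rad}(\alpha,\beta)=B(\alpha).
  \end{equation}
\end{theorem}

\subsection{Both Orders Smaller than One}

For $0<\alpha,\beta<1$ define
\begin{equation}
  \label{eq:param}
  p=2\alpha,\quad q=2\beta,\quad a=\frac1p-\frac12,\quad
  b=\frac1q-\frac12,\quad \ell=a+b .
\end{equation}
The following extends~\eqref{eq:Edwin} to the whole open unit square.

\begin{theorem}[Radial Uncertainty Rate for $\alpha,\beta<1$]
  \label{thm:radial}
  If $0<\alpha,\beta<1$, then
  \begin{equation}
    \label{eq:radial}
    u^{\rad}(\alpha,\beta)=\log\frac e2+\int_{0}^{\infty}
    \biggl(1-\frac{1/a+1/b}{\omega(\coth a\omega+\coth b\omega)}\biggr)
    \frac{e^{-\omega/2}}{\omega}\dd\omega .
  \end{equation}
\end{theorem}

In view of Theorem~\ref{thm:large}, one might expect~\eqref{eq:radial} to be
the best constant for all states. For small orders it is not:

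\begin{theorem}[Radial States Are Suboptimal for $\alpha+\beta<1$]
  \label{thm:breaking}
  If $\alpha,\beta>0$ and $\alpha+\beta<1$, then
  \begin{equation}
    u^{\star}(\alpha,\beta)<u^{\rad}(\alpha,\beta).
  \end{equation}
\end{theorem}

Taking $\alpha=\beta$, we see that the answer to Edwin's question becomes
negative as soon as the exponent $1$ is lowered:

\begin{corollary}
  \label{cor:Lp}
  Let $0<p<1$, and let $W_{n}$ be the supremum of
  \begin{equation*}
    \frac{\|f\|_{2}^{2}}{\|f\|_{p}\,\|\hat f\|_{p}}
  \end{equation*}
  over the nonzero, real, even $f\in L^{2}(\Reals^{n})$. Let $W_{n}^{\rad}$ be
  its supremum over the nonzero radial $f\in L^{2}(\Reals^{n})$. Then there
  exists some $c>0$ such that $W_{n}\geq e^{cn}\,W_{n}^{\rad}$ for all
  sufficiently large $n$.
\end{corollary}

\section{Preliminaries}

In this section $0<\alpha,\beta<1$, and we use~\eqref{eq:param}. The letters
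$C$ and $c$ denote positive constants that may change from line to line and
that never depend on $n$. We write $\|f\|_{r}=(\int|f|^{r})^{1/r}$ also when
$r<1$.

\subsection{Entropies and Norms}

For nonzero $f\in L^{2}\cap L^{p}$ with $\hat f\in L^{q}$ define
\begin{equation}
  R(f)=\frac{\|f\|_{2}}{\|f\|_{p}^{b/\ell}\,\|\hat f\|_{q}^{a/\ell}} .
\end{equation}
This ratio is unchanged when $f$ is dilated or multiplied by a constant. For a
state we have $h_{\alpha}(|f|^{2})=a^{-1}\log\|f\|_{p}$ and
$h_{\beta}(|\hat f|^{2})=b^{-1}\log\|\hat f\|_{q}$, so in general
\begin{equation}
  \label{eq:HR}
  H\bigl(f/\|f\|_{2}\bigr)=-\frac{\ell}{ab}\log R(f).
\end{equation}

\subsection{Harmonic Functions on a Strip}

We write complex numbers as $w=\sigma+it$ and consider the strip
\begin{equation}
  \set{S}=\bigl\{w\colon \tfrac12-b<\sigma<\tfrac12+a\bigr\}.
\end{equation}
On its right edge $\Re w=1/p$, and on its left edge $\Re(1-w)=1/q$. We call
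$\sigma=1/2$ the \emph{critical line}.

We need the following standard facts; see, e.g., \cite{Widder}. If $\varphi$
is continuous and of polynomial growth on the two edges, then its Poisson
integral $\Poi\varphi$ is the unique function of polynomial growth that is
harmonic in $\set{S}$, continuous on $\bar{\set{S}}$, and equal to $\varphi$ on
the edges. If $\varphi=O(1+|t|)$, then so is $\Poi\varphi$. If $\Xi$ is
holomorphic in $\set{S}$ and continuous on $\bar{\set{S}}$, with
$\log|\Xi|\leq C(1+|t|)$ in $\set{S}$ and $\log|\Xi|\leq\varphi$ on the edges,
then $\log|\Xi|\leq\Poi\varphi$. Finally, $\Poi\varphi(1/2)$ is the integral of
$\varphi$ against the densities
\begin{equation}
  \label{eq:Poisson}
  P_{\pm}(t)=\frac{\sin(\pi a/\ell)}
  {2\ell\bigl(\cosh(\pi t/\ell)\mp\cos(\pi a/\ell)\bigr)},
\end{equation}
where $P_{+}$ is used on the right edge and $P_{-}$ on the left.

Define
\begin{equation}
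  \eta(w)=
  \begin{cases}
    -\frac12\Re(w\log w), & \sigma\geq1/2,\\[2pt]
    -\frac12\Re\bigl((1-w)\log(1-w)\bigr), & \sigma\leq1/2.
  \end{cases}
\end{equation}
The two expressions agree on the critical line, where $1-w=\bar w$. Set
\begin{equation}
  \label{eq:defD}
  D_{a,b}(t)=\eta\bigl(\tfrac12+it\bigr)-\Poi\eta\bigl(\tfrac12+it\bigr).
\end{equation}

\begin{lemma}
  \label{lem:D}
  For all $a,b>0$ and $t\in\Reals$,
  \begin{equation}
    \label{eq:Dlower}
    D_{a,b}(t)\geq D_{a,b}(0)\quad\text{and}\quad
    D_{a,b}(t)\geq c\log(2+|t|),
  \end{equation}
  where $c$ depends on $a$ and $b$. Moreover,
  $D_{\rho a,\rho b}(0)\to D_{a,b}(0)$ as $\rho\to1$, and
  $\frac{\ell}{ab}D_{a,b}(0)$ equals the right-hand side
  of~\eqref{eq:radial}.
\end{lemma}

\begin{proof}
  The function $\eta$ is harmonic off the critical line and symmetric about
  it, and its $\sigma$-derivative from the right is $-\frac12(1+\log|w|)$.
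  Hence $-\Delta\eta$ is the measure $(1+\log|w|)\dd t$ on that line. The
  difference between $\eta-\Poi\eta$ and the Green potential of this measure is
  harmonic, of polynomial growth, and zero on the edges, so it vanishes. Thus,
  \begin{equation}
    \label{eq:Dconv}
    D_{a,b}(t)=\int K(t-s)\Bigl(\log\frac e2+\frac12\log(1+4s^{2})\Bigr)\dd s,
  \end{equation}
  where $K(s)$ is the Green function of $\set{S}$ between two points of the
  critical line at distance $|s|$. This function and its Fourier transform are
  \begin{align}
    K(s)&=\frac{1}{4\pi}\log\biggl(1+
    \frac{\sin^{2}(\pi a/\ell)}{\sinh^{2}(\pi s/(2\ell))}\biggr),
    \label{eq:K}\\
    \int K(s)\cos(\omega s)\dd s&=
    \frac{1}{\omega(\coth a\omega+\coth b\omega)},
    \label{eq:Khat}
  \end{align}
  so that $\int K=ab/\ell$.

  By~\eqref{eq:K}, $K$ is a mixture of indicators of symmetric intervals. The
  other factor in~\eqref{eq:Dconv} is even, increasing in $|s|$, and at least
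  $c\log(2+|s|)$. This gives~\eqref{eq:Dlower}. Replacing $(a,b)$ with
  $(\rho a,\rho b)$ replaces $K(s)$ with $K(s/\rho)$, which gives the
  continuity. The last claim follows from~\eqref{eq:Dconv}, \eqref{eq:Khat},
  and
  \begin{equation*}
    \frac12\log(1+4s^{2})=\int_{0}^{\infty}(1-\cos\omega s)\,
    \frac{e^{-\omega/2}}{\omega}\dd\omega.\qedhere
  \end{equation*}
\end{proof}

\subsection{The Mellin Transform of a Radial Function}

Let $v_{n}$ be the volume of the unit ball of $\Reals^{n}$. For radial
$f\in L^{2}(\Reals^{n})$ define a function on $\Reals$ by
$\psi_{f}(y)=e^{y/2}f(x)$, where $e^{y}=v_{n}|x|^{n}$. Then
\begin{equation}
  \label{eq:normpsi}
  \|f\|_{r}=\bigl\|e^{(1/r-1/2)y}\,\psi_{f}\bigr\|_{r},\quad r>0.
\end{equation}
The Mellin transform of $f$ is
\begin{equation}
  Z_{f}(w)=\int\psi_{f}(y)\,e^{(w-1/2)y}\dd y.
\end{equation}
On the critical line it is a Fourier transform in the $L^{2}$ sense, and
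\begin{equation}
  \label{eq:Planch}
  \|f\|_{2}^{2}=\frac{1}{2\pi}\int\bigl|Z_{f}(\tfrac12+it)\bigr|^{2}\dd t.
\end{equation}
The Mellin transform of $e^{-\pi\tau|x|^{2}}$, for $\tau>0$, is
$\tau^{-nw/2}\,\Gamma_{n}(w)$, where
\begin{equation*}
  \Gamma_{n}(w)=\frac n2\,\frac{\Gamma(nw/2)}{\Gamma(n/2+1)^{w}}.
\end{equation*}
Consequently, the functional equation
\begin{equation}
  \label{eq:FE}
  \frac{Z_{f}(w)}{\Gamma_{n}(w)}=\frac{Z_{\hat f}(1-w)}{\Gamma_{n}(1-w)}
\end{equation}
holds for these Gaussians. Their span is dense in the radial part of $L^{2}$,
and $|\Gamma_{n}(w)|=|\Gamma_{n}(1-w)|$ on the critical line.
Hence~\eqref{eq:FE} holds almost everywhere on that line for every radial
$f\in L^{2}$. By Stirling's formula,
\begin{equation}
  \label{eq:Stirling}
  \log|\Gamma_{n}(w)|=-n\,\eta(w)-\tfrac12\log(1+|t|)+O(\log n),\quad n\geq2,
\end{equation}
uniformly in $t$ and in $\sigma$ ranging over a bounded subset of
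$[1/2,\infty)$.

The next lemma follows the argument of \cite[Ch.~1]{OpenAI} and
\cite{Edwin2}, on a strip of arbitrary width.

\begin{lemma}
  \label{lem:twolines}
  Let $a',b'>0$, $A\geq1$, and $n\geq2$. If $f$ is radial, $\|f\|_{2}\leq1$,
  and
  \begin{equation}
    \label{eq:hyp}
    \int_{0}^{\infty}|\psi_{f}|\,e^{a'y}\dd y\leq A,\qquad
    \int_{0}^{\infty}|\psi_{\hat f}|\,e^{b'y}\dd y\leq A,
  \end{equation}
  then for almost every $t$
  \begin{equation}
    \label{eq:twolines}
    \bigl|Z_{f}(\tfrac12+it)\bigr|=\bigl|Z_{\hat f}(\tfrac12-it)\bigr|
    \leq A\,n^{C}e^{-nD_{a',b'}(t)},
  \end{equation}
  where $C$ depends only on $a'$ and $b'$.
\end{lemma}

\begin{proof}
  We work on the strip defined by $a',b'$ and split the integral defining
  $Z_{f}$ at $y=0$. The Cauchy--Schwarz Inequality and~\eqref{eq:hyp} show that
  it converges absolutely for $1/2<\sigma\leq1/2+a'$, with
  \begin{equation}
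    \label{eq:Zbound}
    |Z_{f}(w)|\leq A+(2\sigma-1)^{-1/2}.
  \end{equation}
  As $\sigma\downarrow1/2$, the part $y<0$ converges in $L^{2}(\dd t)$ and the
  part $y>0$ converges uniformly. The same applies to $Z_{\hat f}$.

  Let $\Xi$ be the left-hand side of~\eqref{eq:FE} for $\sigma>1/2$ and its
  right-hand side for $\sigma<1/2$. The two have the same limit, locally in
  $L^{2}$, on the critical line, so by Morera's Theorem $\Xi$ is holomorphic in
  the whole strip. By~\eqref{eq:Stirling} and~\eqref{eq:Zbound}, for fixed $n$
  it grows at most exponentially in $|t|$. (Near the critical line use the
  mean-value property over discs; the singularity in~\eqref{eq:Zbound} is
  integrable.) On the edges,
  \begin{equation*}
    \log|\Xi|\leq\log A+n\,\eta+\tfrac12\log(1+|t|)+O(\log n).
  \end{equation*}
  The Poisson integral of $\log(1+|t|)$ is at most $\log(1+|t|)+O(1)$, so the
  same bound holds on the critical line with $\Poi\eta$ in place of $\eta$.
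  Multiplying by $\Gamma_{n}$ and using~\eqref{eq:Stirling}
  and~\eqref{eq:defD} yields~\eqref{eq:twolines}.
\end{proof}

\subsection{Superpositions of Product States}

We call a family $\{f_{w}\}_{w\in\bar{\set{S}}}$ of nonzero functions on
$\Reals$ \emph{admissible} if it has the following properties:
\begin{enumerate}
\item Both $f_{w}(x)$ and $\hat f_{w}(x)$ are continuous in $(w,x)$ and
  holomorphic in $w\in\set{S}$.
\item $|f_{w}(x)|+|\hat f_{w}(x)|\leq M e^{-x^{2}/M}$, where
  $M=e^{C(1+|t|)}$.
\item The function $\varphi$ that equals $\log\|f_{w}\|_{p}$ on the right edge
  and $\log\|\hat f_{w}\|_{q}$ on the left edge is $O(1+|t|)$.
\end{enumerate}
By the first two properties $\varphi$ is continuous. The \emph{value} of the
family is
\begin{equation}
  \label{eq:value}
  V=\log\|f_{1/2}\|_{2}-\Poi\varphi(1/2).
\end{equation}

In~\eqref{eq:value} the three norms are taken of different members of the
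family. The following proposition produces a single function, in a high
dimension, at no loss in rate. It applies to tensor powers the integral that is
used to compare the complex and real interpolation methods
\cite[Sec.~4.7]{BerghLofstrom}.

\begin{proposition}
  \label{prop:superposition}
  If an admissible family has value $V$, then there exist even functions
  $F^{(n)}$ on $\Reals^{n}$ such that
  \begin{equation}
    \varliminf_{n\to\infty}\frac1n\log R\bigl(F^{(n)}\bigr)\geq V.
  \end{equation}
  If every $f_{w}$ is of the form $e^{-\pi\tau x^{2}}$, then they can be chosen
  radial.
\end{proposition}

\begin{proof}
  Fix $\delta>0$. Let $\kappa$ be holomorphic in $\set{S}$ with
  $\Re\kappa=-\Poi\varphi$, and set
  \begin{equation*}
    g_{w}=e^{\kappa(w)+\delta(w-1/2)^{2}}f_{w}.
  \end{equation*}
  Then $\|g_{1/2}\|_{2}=e^{V}$. The moduli $|g_{w}(x)|$ and $|\hat g_{w}(x)|$
  extend continuously to $\bar{\set{S}}$, and they are bounded by
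  \begin{equation}
    \label{eq:gbound}
    e^{-\delta t^{2}}Me^{-x^{2}/M},\quad M=e^{C(1+|t|)}.
  \end{equation}
  In particular, $\|g_{w}\|_{2}$ and $\|g_{w}\|_{\infty}$ are bounded by a
  constant $L$. On the right edge $\|g_{w}\|_{p}<e^{\delta\ell^{2}}$, and on the
  left edge $\|\hat g_{w}\|_{q}<e^{\delta\ell^{2}}$.

  Minkowski's integral inequality fails for $p<1$, so we use pointwise
  envelopes instead. We claim that there are finitely many functions
  $E_{1},\ldots,E_{J}$ with $\|E_{j}\|_{p}\leq e^{\delta\ell^{2}}$ such that,
  whenever $\sigma$ is close enough to $1/2+a$, one of them dominates
  $|g_{w}|$.

  Indeed, summing the $p$-th powers of~\eqref{eq:gbound} over unit intervals
  of $t$ shows that, for large $t_{0}$, the supremum of $|g_{w}|$ over
  $|t|\geq t_{0}$ is such a function. By dominated convergence, so is the
  supremum of $|g_{w}|$ over a small enough neighborhood in $\bar{\set{S}}$ of
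  any given point of the right edge. Finitely many of these neighborhoods cover
  the segment $|t|\leq t_{0}$ of that edge, and hence also all nearby parallel
  segments. This proves the claim. The same argument applies to $\hat g_{w}$,
  the exponent $q$, and the left edge. Fix $\rho\in(0,1)$ so close to $1$ that
  the envelopes are available on the lines $\sigma=1/2+\rho a$ and
  $\sigma=1/2-\rho b$.

  For $s\in\Reals$ and $x\in\Reals^{n}$ define
  \begin{equation}
    \label{eq:Fs}
    F_{s}(x)=\frac{1}{2\pi}\int e^{s(w-1/2)+(w-1/2)^{2}}
    \prod_{k=1}^{n}g_{w}(x_{k})\dd t,\quad w=\sigma+it\in\set{S}.
  \end{equation}
  By Cauchy's Theorem this does not depend on $\sigma$, and $\hat F_{s}$ is
  given by the same formula with $\hat g_{w}$. Choosing $\sigma=1/2+\rho a$ we
  obtain
  \begin{equation*}
    |F_{s}(x)|\leq Ce^{s\rho a}\sum_{j=1}^{J}\prod_{k=1}^{n}E_{j}(x_{k}),
  \end{equation*}
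  so $\|F_{s}\|_{p}\leq Ce^{s\rho a+n\delta\ell^{2}}$. Likewise
  $\|\hat F_{s}\|_{q}\leq Ce^{-s\rho b+n\delta\ell^{2}}$. Therefore,
  \begin{equation}
    \label{eq:denominator}
    \|F_{s}\|_{p}^{b/\ell}\,\|\hat F_{s}\|_{q}^{a/\ell}
    \leq Ce^{n\delta\ell^{2}},\quad s\in\Reals.
  \end{equation}

  The same two lines show that $\|F_{s}\|_{2}$ and $\|F_{s}\|_{\infty}$ are at
  most $CL^{n}e^{-c|s|}$. Fourier inversion in~\eqref{eq:Fs} with $\sigma=1/2$
  gives $\int F_{s}(x)\dd s=\prod_{k}g_{1/2}(x_{k})$, and hence
  \begin{equation*}
    e^{nV}\leq\int\|F_{s}\|_{2}\dd s.
  \end{equation*}
  For a large enough $C$, the range $|s|>Cn$ contributes at most $e^{nV}/2$.
  Thus some $s$ satisfies $\|F_{s}\|_{2}\geq e^{nV}/(4Cn)$.
  By~\eqref{eq:denominator}, for this $s$,
  \begin{equation*}
    \log R(F_{s})\geq n(V-\delta\ell^{2})-\log(Cn).
  \end{equation*}
  Letting $\delta$ tend to zero slowly with $n$ gives the required rate. For
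  Gaussian families the products in~\eqref{eq:Fs} are radial, and so is
  $F_{s}$.

  It remains to address evenness. If every $f_{w}$ is even, as will be the case
  in our applications, then so is $F_{s}$. In general, replace $F_{s}(x)$ with
  $F_{s}(x-x_{0})+F_{s}(-x-x_{0})$. This increases the two norms
  in~\eqref{eq:denominator} by at most a constant factor, and for large
  $|x_{0}|$ it does not decrease the $L^{2}$ norm.
\end{proof}

\subsection{A Gaussian Family}

The next lemma, whose proof is in Appendix~\ref{app:lambda}, supplies the
widths of the Gaussians that we shall superpose.

\begin{lemma}
  \label{lem:lambda}
  There exists a function $\lambda$, holomorphic near $\bar{\set{S}}$ and with
  $\lambda(1/2)=0$, for which the following hold:
  \begin{enumerate}
  \item $\lambda(w)-\log w$ is real on the right edge, and
    $\lambda(w)+\log(1-w)$ is real on the left edge.
  \item On $\bar{\set{S}}$ we have $|\lambda'|\leq C$ and
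    $\cos(\Im\lambda)\geq c/(1+|t|)$.
  \item As $t\to+\infty$ we have $\Im\lambda\to\pi/2$ and $\lambda'\to0$,
    uniformly on $\bar{\set{S}}$.
  \end{enumerate}
\end{lemma}

Put $\tau(w)=e^{\lambda(w)}$ and
\begin{equation}
  \label{eq:gamma}
  \gamma_{w}(x)=e^{-\pi\tau(w)x^{2}},\qquad
  \hat\gamma_{w}(\xi)=e^{-\lambda(w)/2}\,e^{-\pi\xi^{2}/\tau(w)}.
\end{equation}

\begin{lemma}
  \label{lem:gaussian}
  The family $\{\gamma_{w}\}$ is admissible, and its value is $-D_{a,b}(0)$.
\end{lemma}

\begin{proof}
  By Part~2 of Lemma~\ref{lem:lambda}, $\lambda=O(1+|t|)$, and both $\Re\tau$
  and $\Re(1/\tau)$ lie between $e^{-C(1+|t|)}$ and $e^{C(1+|t|)}$. This gives
  admissibility.

  On the right edge $\lambda=\log w+y$ with $y$ real, so $p\Re\tau=e^{y}$ and
  \begin{equation*}
    -\log\|\gamma_{w}\|_{p}=\frac{y}{2p}
    =\tfrac12\Re(w\lambda)+\eta(w).
  \end{equation*}
  On the left edge $-\lambda=\log(1-w)+y$ with $y$ real, so
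  $q\Re(1/\tau)=e^{y}$ and
  \begin{equation*}
    -\log\|\hat\gamma_{w}\|_{q}=\tfrac12\Re\lambda+\frac{y}{2q}
    =\tfrac12\Re(w\lambda)+\eta(w).
  \end{equation*}
  The function $\Re(w\lambda)$ is harmonic, of polynomial growth, and zero at
  $1/2$. Hence $-\Poi\varphi(1/2)=\Poi\eta(1/2)$. Since
  $\log\|\gamma_{1/2}\|_{2}=-\frac14\log2=-\eta(1/2)$, the value is
  $-D_{a,b}(0)$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:large} and~\ref{thm:radial}}
\label{sec:proofs}

For Theorem~\ref{thm:large} we replace a Gaussian with a constant on the ball
that holds its typical sequences, so that the entropy no longer depends on the
order. Uniform densities on typical sets serve this purpose in
\cite{BunteLapidoth}. States of the form used below were studied at conjugate
orders in \cite{ZV}.

\begin{proof}[Proof of Theorem~\ref{thm:large}]
  By~\eqref{eq:known}, it suffices to exhibit radial states with
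  $H(f)\leq nB(\alpha)+o(n)$.

  Suppose first that $\alpha>1$, and put $r=2\alpha$ and $r'=2\alpha^{*}$. Let
  $\set{B}$ be the centered ball of squared radius $n/(2\pi r)$, so
  \begin{equation*}
    \log|\set{B}|=\frac n2\log\frac er+o(n).
  \end{equation*}
  Let $\hat f$ equal $|\set{B}|^{-1/2}$ on $\set{B}$ and zero elsewhere. Then
  $h_{\beta}(|\hat f|^{2})=\log|\set{B}|$. Since $e^{-\pi|x|^{2}}$ is its own
  Fourier transform, H\"older's Inequality and Parseval's Theorem give
  \begin{equation*}
    (r')^{-n/(2r')}\,\|f\|_{r}\geq\int\hat f(\xi)\,e^{-\pi|\xi|^{2}}\dd\xi
    \geq|\set{B}|^{1/2}e^{-n/(2r)}.
  \end{equation*}
  Now $h_{\alpha}(|f|^{2})=-\frac{r}{\alpha-1}\log\|f\|_{r}$, which is finite
  because $f$ is bounded, and
  $\frac{r}{r'(\alpha-1)}=-\frac{1}{\alpha^{*}-1}$. Thus,
  \begin{align*}
    H(f)&\leq\frac{n/2-\log|\set{B}|}{\alpha-1}
    +\frac{n\log r'}{2(\alpha^{*}-1)}\\
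    &=\frac{n\log(2\alpha)}{2(\alpha-1)}
    +\frac{n\log(2\alpha^{*})}{2(\alpha^{*}-1)}+o(n).
  \end{align*}
  This equals $nB(\alpha)+o(n)$, because
  $\frac{1}{\alpha-1}+\frac{1}{\alpha^{*}-1}=-2$.

  Suppose next that $\alpha=1$. Let $\hat f$ be proportional to
  $(1-|\xi|^{2})^{k}$ on the unit ball and zero elsewhere, with $k=\sqrt n$.
  Then
  \begin{equation*}
    h_{\beta}(|\hat f|^{2})\leq\log v_{n}=\frac n2\log\frac{2\pi e}{n}+o(n).
  \end{equation*}
  Evaluating two Beta integrals, we find the second moment per coordinate
  \begin{equation*}
    \frac1n\int|x|^{2}|f|^{2}\dd x=\frac{\|\nabla\hat f\|_{2}^{2}}{4\pi^{2}n}
    =\frac{2k}{2k-1}\cdot\frac{n+4k}{16\pi^{2}}.
  \end{equation*}
  The density $|f|^{2}$ is bounded, and the Gaussian maximizes the Shannon
  entropy for a given second moment, so
  \begin{equation*}
    -\infty<h_{1}(|f|^{2})\leq\frac n2\log\frac{en}{8\pi}+o(n).
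  \end{equation*}
  The two upper bounds add up to $n\log(e/2)+o(n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:radial}]
  By~\eqref{eq:HR} and Lemma~\ref{lem:D}, we must show that the supremum of
  $n^{-1}\log R(f)$ over radial $f$ tends to $-D_{a,b}(0)$. That it is
  asymptotically no smaller follows from Lemma~\ref{lem:gaussian} and
  Proposition~\ref{prop:superposition}.

  For the converse, let $f$ be radial. After dilating it and multiplying it by
  a constant we may assume that $\|f\|_{p}=\|\hat f\|_{q}=1$. Then
  $R(f)=\|f\|_{2}$, and this is at most $1$ by~\eqref{eq:known}
  and~\eqref{eq:HR}.

  We would like to apply Lemma~\ref{lem:twolines} with $(a',b')$ close to
  $(a,b)$. When $p<1$, however, $\|f\|_{p}$ does not by itself bound the
  integral in~\eqref{eq:hyp}. We therefore apply the lemma twice, the first
  time on a narrow strip in order to obtain smoothness.

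  Let $r=\max\{1,p\}$. Since $p\leq r<2$, H\"older's Inequality gives
  $\|f\|_{r}\leq1$. By~\eqref{eq:normpsi} and H\"older's Inequality again, the
  first condition in~\eqref{eq:hyp} holds with $a'=\frac12(1/r-1/2)$ and a
  constant $A$. The second is obtained in the same way.
  Lemma~\ref{lem:twolines} and~\eqref{eq:Dlower} now bound the Fourier
  transforms of $\psi_{f}$ and $\psi_{\hat f}$ by $An^{C}(2+|t|)^{-cn}$.
  Consequently, for every fixed positive integer $k$, both functions have $k$
  continuous derivatives and
  \begin{equation}
    \label{eq:smooth}
    \bigl\|\psi_{f}^{(k)}\bigr\|_{\infty}\leq1,\quad
    \bigl\|\psi_{\hat f}^{(k)}\bigr\|_{\infty}\leq1,
  \end{equation}
  once $n$ exceeds a threshold that does not depend on $f$.

  We next turn the $L^{p}$ bound into a pointwise bound. Let $y\geq0$ and
  $0<h\leq1$, and let $Q$ be the Taylor polynomial of $\psi_{f}$ at $y$ of
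  degree $k-1$. On $[y,y+h]$ we have $|\psi_{f}-Q|\leq h^{k}$
  by~\eqref{eq:smooth}, and the $L^{p}$ norm of $\psi_{f}$ there is at most
  $e^{-ay}$ by~\eqref{eq:normpsi}. The polynomials of degree below $k$ form a
  finite-dimensional space, so by scaling
  \begin{equation*}
    |\psi_{f}(y)|=|Q(y)|\leq Ch^{-1/p}\,\|Q\|_{L^{p}[y,y+h]}
    \leq C\bigl(h^{-1/p}e^{-ay}+h^{k}\bigr).
  \end{equation*}
  Choosing $h$ to equate the two terms yields
  \begin{equation}
    |\psi_{f}(y)|\leq C\exp\Bigl(-\frac{kp}{kp+1}\,ay\Bigr),\quad y\geq0.
  \end{equation}
  The same holds for $\psi_{\hat f}$, with $q$ and $b$.

  Given $\rho\in(0,1)$, we can thus choose $k$ so large that~\eqref{eq:hyp}
  holds with $(a',b')=(\rho a,\rho b)$ and with $A$ independent of $n$ and $f$.
  By Lemma~\ref{lem:twolines} and~\eqref{eq:Planch},
  \begin{equation*}
    R(f)^{2}\leq n^{C}\int e^{-2nD_{\rho a,\rho b}(t)}\dd t,
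    \quad\text{$n$ large}.
  \end{equation*}
  By~\eqref{eq:Dlower}, the integral is finite for some $n=n_{0}$, and for
  larger $n$ it is at most $Ce^{-2(n-n_{0})D_{\rho a,\rho b}(0)}$. Hence
  $n^{-1}\log R(f)\leq-D_{\rho a,\rho b}(0)+o(1)$, uniformly in $f$. Letting
  $\rho$ tend to $1$ completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm:breaking}}
\label{sec:breaking}

\begin{proof}[Proof of Theorem~\ref{thm:breaking}]
  The hypothesis is that $p+q<2$. Let $V_{0}=-D_{a,b}(0)$ be the value of the
  Gaussian family. By Theorem~\ref{thm:radial}, Lemma~\ref{lem:D},
  Proposition~\ref{prop:superposition}, and~\eqref{eq:HR}, it suffices to find
  an admissible family whose value exceeds $V_{0}$.

  We shall modulate the Gaussians $\gamma_{w}$ for which $t$ is near some large
  $T$. For $\delta,\eps>0$, to be chosen later, define
  \begin{equation}
    \label{eq:mu}
    \mu(\zeta)=\eps\exp\Bigl(\frac{\pi\zeta}{2\ell}-\delta\zeta^{2}\Bigr),
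    \qquad m(w)=\mu\bigl(-i(w-1/p)-T\bigr).
  \end{equation}
  At height $t=T+s$ we have $m=\mu(s)$ on the right edge and $m=\mu(s+i\ell)$
  on the left edge. Let $\nu>0$ be given by $\nu^{2}=|\tau(1/2+iT)|/2$, and set
  \begin{equation}
    \label{eq:family}
    f_{w}(x)=\gamma_{w}(x)\bigl(1+m(w)\cos2\pi\nu x\bigr).
  \end{equation}
  Then
  \begin{align}
    \hat f_{w}(\xi)&=\hat\gamma_{w}(\xi)+\frac{m(w)}{2}
    \bigl(\hat\gamma_{w}(\xi-\nu)+\hat\gamma_{w}(\xi+\nu)\bigr)
    \label{eq:side}\\
    &=\hat\gamma_{w}(\xi)\Bigl(1+m(w)\,e^{-\pi z}\cosh(2\pi z\xi/\nu)\Bigr),
    \qquad z=\frac{\nu^{2}}{\tau(w)}.
    \label{eq:Talbot}
  \end{align}

  Let $\Lambda(w)$ denote $\log(\|f_{w}\|_{p}/\|\gamma_{w}\|_{p})$ on the right
  edge and $\log(\|\hat f_{w}\|_{q}/\|\hat\gamma_{w}\|_{q})$ on the left edge.
  In both~\eqref{eq:family} and~\eqref{eq:side}, the perturbation is a sum of
  two terms whose norms are $|m|/2$ times that of the Gaussian. With
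  $r=\min\{1,p,q\}$, the $r$-th powers of the norms are subadditive. Since
  $\mu/\eps$ is bounded for $0\leq\Im\zeta\leq\ell$, it follows that for all
  sufficiently small $\eps$ (depending on $\delta$ but not on $T$)
  \begin{equation}
    \label{eq:dom}
    |\Lambda(w)|\leq C\,|m(w)|^{r},
  \end{equation}
  with $C$ independent of $T$. Together with Lemma~\ref{lem:gaussian}
  and~\eqref{eq:side}, this shows that $\{f_{w}\}$ is admissible. Its value
  $V_{T}$ satisfies
  \begin{equation}
    \label{eq:diff}
    V_{T}-V_{0}=-\Poi\Lambda(1/2)+O\bigl(e^{-\delta T^{2}}\bigr),
  \end{equation}
  where the last term accounts for the change in $\|f_{1/2}\|_{2}$, which is
  $O(|m(1/2)|)$.

  We next compute the limit of $\Lambda$ at height $T+s$ as $T\to\infty$ with
  $s$ fixed. By Part~3 of Lemma~\ref{lem:lambda}, $\tau(w)/\nu^{2}\to2i$. Hence
  \begin{equation}
    \label{eq:zlimit}
    z\to-\frac i2,\qquad e^{-\pi z}\to i.
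  \end{equation}
  For complex $\chi$ define
  \begin{equation*}
    N_{p}(\chi)=\frac1p\log\int_{0}^{1}|1+\chi\cos2\pi y|^{p}\dd y,
  \end{equation*}
  and define $N_{q}$ likewise.

  On the right edge,
  \begin{equation*}
    e^{p\Lambda}=\E{|1+\mu(s)\cos2\pi X|^{p}},
  \end{equation*}
  where $X$ is a centered Gaussian of variance $1/(2\pi p\Re(1/z))$. This
  variance tends to infinity, so $X$ becomes uniform modulo one, and
  $\Lambda\to N_{p}(\mu(s))$.

  On the left edge, by~\eqref{eq:Talbot},
  \begin{equation*}
    e^{q\Lambda}=\E{|1+\mu(s+i\ell)\,e^{-\pi z}\cosh2\pi zY|^{q}},
  \end{equation*}
  where $Y$ is a centered Gaussian of variance $1/(2\pi q\Re z)$.
  By~\eqref{eq:zlimit}, the variance of $(\Re z)Y$ tends to zero, while
  $(\Im z)Y$ becomes uniform modulo one. Thus $\cosh2\pi zY$ converges in
  distribution to the cosine of a uniform angle. Its moments stay bounded,
  because its modulus is at most $e^{2\pi|(\Re z)Y|}$. Consequently,
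  $\Lambda\to N_{q}(i\mu(s+i\ell))$.

  By~\eqref{eq:Poisson}, both $e^{\pi T/\ell}P_{+}(T+s)$ and
  $e^{\pi T/\ell}P_{-}(T+s)$ are bounded by $Ce^{-\pi s/\ell}$, and they have
  the same limit, $\ell^{-1}\sin(\pi a/\ell)\,e^{-\pi s/\ell}$. Since $\mu$ has
  Gaussian decay, \eqref{eq:dom} allows us to pass to the limit
  in~\eqref{eq:diff}:
  \begin{equation}
    \label{eq:limit}
    \lim_{T\to\infty}e^{\pi T/\ell}(V_{T}-V_{0})
    =-\frac{\sin(\pi a/\ell)}{\ell}\,I,
  \end{equation}
  where
  \begin{equation*}
    I=\int e^{-\pi s/\ell}\Bigl(N_{p}\bigl(\mu(s)\bigr)
    +N_{q}\bigl(i\mu(s+i\ell)\bigr)\Bigr)\dd s.
  \end{equation*}

  It remains to choose $\delta$ and $\eps$ so that $I<0$. Taylor expansion
  gives, for small $\chi$,
  \begin{equation}
    \label{eq:Taylor}
    N_{p}(\chi)=\frac{(p-1)(\Re\chi)^{2}+(\Im\chi)^{2}}{4}+O(|\chi|^{3}),
  \end{equation}
  and likewise for $N_{q}$. By~\eqref{eq:mu}, $\mu(s)$ is real, and
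  \begin{equation*}
    i\mu(s+i\ell)=-\mu(s)\,e^{\delta\ell^{2}}e^{-2i\delta\ell s},
    \qquad e^{-\pi s/\ell}\mu(s)^{2}=\eps^{2}e^{-2\delta s^{2}}.
  \end{equation*}
  Therefore, for fixed $\delta$,
  \begin{align*}
    \lim_{\eps\to0}\frac{4I}{\eps^{2}}
    &=\int e^{-2\delta s^{2}}\Bigl(p-1+e^{2\delta\ell^{2}}
    \bigl(q-1+(2-q)\sin^{2}(2\delta\ell s)\bigr)\Bigr)\dd s\\
    &\leq\sqrt{\frac{\pi}{2\delta}}\,
    \Bigl(p-1+e^{2\delta\ell^{2}}\bigl(q-1+2\delta\ell^{2}\bigr)\Bigr),
  \end{align*}
  where the inequality uses $\sin^{2}y\leq y^{2}$. As $\delta\to0$, the last
  factor tends to $p+q-2$, which is negative. We choose $\delta$ so that this
  factor is negative, and then $\eps$ so small that $I<0$ and~\eqref{eq:dom}
  holds. By~\eqref{eq:limit}, $V_{T}>V_{0}$ for all sufficiently large $T$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Lp}]
  For $p=q$ the ratio in question is $R(f)^{2}$. By Theorem~\ref{thm:radial},
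  $W_{n}^{\rad}=e^{2nV_{0}+o(n)}$. The preceding proof provides even functions
  $F$ with $R(F)\geq e^{nV_{T}-o(n)}$. Since $F$ is even, the Fourier
  transforms of $\Re F$ and $\Im F$ are $\Re\hat F$ and $\Im\hat F$. One of
  $\Re F$ and $\Im F$ carries at least half of $\|F\|_{2}^{2}$, so
  $W_{n}\geq R(F)^{2}/2$.
\end{proof}

\section{Discussion}

\subsection{On Theorems~\ref{thm:large} and~\ref{thm:radial}}

The R\'enyi entropy of a Gaussian is strictly decreasing in the order. Gaussian
states therefore miss the rate of Theorem~\ref{thm:large} whenever
$\beta<\alpha^{*}$: lowering $\beta$ brings the tails of $\hat f$ into play. In
high dimensions these tails can be removed. Doing so gives $f$ heavy tails, but
an entropy of order $\alpha\geq1$ is barely affected by them.

When both orders are smaller than one, the tails on both sides matter. The
integral in~\eqref{eq:radial} is the resulting penalty for radial states. It
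tends to zero as either order tends to one, and by~\eqref{eq:known}
\begin{equation}
  \label{eq:sandwich}
  \log\frac e2\leq u^{\star}(\alpha,\beta)\leq u^{\rad}(\alpha,\beta),
  \quad 0<\alpha,\beta<1.
\end{equation}

\subsection{On Theorem~\ref{thm:breaking}}

The construction has an optical reading, which we offer only as intuition. For
large $t$, the function $\gamma_{w}$ is a long chirp, and~\eqref{eq:family}
places a weak grating on it. By~\eqref{eq:Taylor}, a phase grating always
increases the $L^{p}$ norm, whereas an amplitude grating changes it in
proportion to $p-1$. Crossing the strip multiplies $m$ by approximately $i$,
and so turns an amplitude grating into a phase grating. The Fourier transform
contributes a second factor of $i$ through~\eqref{eq:zlimit} and turns it back,
as in the Talbot effect \cite{Talbot}. Both edges then see an amplitude
grating, and the net cost is proportional to $p+q-2$. Since the grating is
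applied to each of the $n$ coordinates, the gain is exponential in $n$.

We have made no attempt to optimize this gain. When $p,q\geq1$ the quadratic
forms in~\eqref{eq:Taylor} are nonnegative, and the construction yields
nothing. We do not know whether the second inequality in~\eqref{eq:sandwich} is
an equality when $\alpha+\beta\geq1$.

\appendix

\section{Proof of Lemma~\ref{lem:lambda}}
\label{app:lambda}

\begin{proof}[Proof of Lemma~\ref{lem:lambda}]
  Let $\vartheta$ be the Poisson integral of the function that equals
  $\arctan(pt)$ on the right edge and $\arctan(qt)$ on the left edge. It is odd
  in $t$, it satisfies $|\vartheta|<\pi/2$, and it tends to $\pm\pi/2$
  uniformly as $t\to\pm\infty$.

  The functions $\pi/2\pm\vartheta$ are Poisson integrals of data that are at
  least $c/(1+|t|)$. Seen from $w$, the boundary points whose height is within
  one of $t$ have harmonic measure bounded below, uniformly in $w$. Hence
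  $\pi/2-|\vartheta|\geq c/(1+|t|)$, and the same kind of bound holds for
  $\cos\vartheta$.

  Since $\vartheta(1/2)=0$, there is a holomorphic $\lambda$ on $\set{S}$ with
  $\Im\lambda=\vartheta$ and $\lambda(1/2)=0$. Consider $\lambda(w)-\log w$ for
  $1/2<\sigma<1/2+a$. Its imaginary part is bounded, tends to zero uniformly as
  $|t|\to\infty$, and vanishes on the right edge, where
  $\arg w=\arctan(pt)$. By Schwarz reflection the function extends to
  $1/2<\sigma<1/2+2a$, its imaginary part retaining these properties. The same
  applies to $\lambda(w)+\log(1-w)$ at the left edge. This proves Part~1.

  Thus $\lambda$ is holomorphic for $1/2-2b<\sigma<1/2+2a$. There $\Im\lambda$
  is bounded and tends to $\pi/2$ uniformly as $t\to+\infty$. The interior
  gradient estimate for harmonic functions, applied to $\Im\lambda$ and to
  $\Im\lambda-\pi/2$, shows that on $\bar{\set{S}}$ the derivative $\lambda'$
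  is bounded and tends to zero uniformly as $t\to+\infty$. Parts~2 and~3
  follow.
\end{proof}

\end{document}
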